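\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mdframed}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{invariant}{Invariant}
\newtheorem{question}{Question}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\repair}{\textnormal{\textsf{Repair}}}

\title{Fully Dynamic Maximal Independent Set\\ against Partially Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Onak, Schieber, and Solomon [SODA'19] maintain a maximal independent set (MIS) in $\Ot(\min\{m^{1/3},\sqrt n\})$ amortized update time, and later work reduced this to polylogarithmic time. These results assume an oblivious adversary. Against a fully adaptive adversary, combinatorial algorithms need $n^{1-o(1)}$ update time under a standard hypothesis.

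\medskip

We show that sublinear update time survives a large amount of adaptivity. If a $\rho$ fraction of the updates is chosen adaptively, even with knowledge of all random bits, our combinatorial algorithm has amortized update time $\Ot(1+\sqrt{\rho m}+\rho\min\{n,m^{2/3}\})$, which is always $\Ot(1+n\sqrt\rho)$. In particular, the bound of Assadi et al.\ holds with $\rho=\min\{m^{-1/3},n/m\}$, and the update time is polynomially smaller than $n$ whenever $\rho$ is polynomially smaller than $1$. For dense graphs, earlier techniques give no such bound once $\rho\ge 1/n$. The result follows from an exponential tail bound on the running time.
\end{abstract}

\section{Introduction}

The maximal independent set (MIS) is the basic tool for breaking symmetry in a graph, and it has been central to parallel and distributed computing since the work of Luby~\cite{Luby86} and Linial~\cite{Linial87}. In the \emph{fully dynamic} problem, a graph on $n$ fixed vertices starts out empty and undergoes edge insertions and deletions, and an MIS must be stored explicitly after every update. Throughout, $m$ is a given upper bound on the number of edges present at any time, with $n\le m\le n^2$, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

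Censor-Hillel, Haramaty, and Karnin~\cite{CHK16} studied the problem in distributed networks. In the sequential setting, Assadi, Onak, Schieber, and Solomon~\cite{AOSS18} gave a deterministic algorithm with amortized update time $O(\min\{n,m^{3/4}\})$. Gupta and Khan~\cite{GK21} improved this to $O(\min\{n,m^{2/3}\})$; see also Du and Zhang~\cite{DZ18}. Assadi et al.~\cite{AOSS19} then obtained the first bound that is always polynomially smaller than $n$, namely $\Ot(\min\{m^{1/3},\sqrt n\})$ in expectation and with high probability. Behnezhad et al.~\cite{BDHSS19} and Chechik and Zhang~\cite{CZ19} reached $O(\log^4 n)$ expected time, and Blelloch et al.~\cite{BBDFL26} lowered the power of the logarithm.

All these randomized bounds assume an \emph{oblivious} adversary, which fixes the update sequence in advance. An \emph{adaptive} adversary may choose each update after seeing the current MIS. Bernstein et al.~\cite{BBFKS26} proved that against such an adversary, combinatorial algorithms need $n^{1-o(1)}$ amortized time under the combinatorial Boolean matrix multiplication (BMM) hypothesis. The best published upper bound is $\Ot(\min\{n,m^{5/8}\})$, where the second term is due to Chen, Fan, and Zhang~\cite{CFZ26}.

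So obliviousness cannot simply be dropped from the theorem of~\cite{AOSS19}, and we ask how much of it is needed. A \emph{$\rho$-adaptive} adversary fixes a base sequence of updates in advance. During the execution it may slip in further updates, called \emph{interventions}. It chooses them and their timing with full knowledge of the algorithm's output, memory, and random bits. Of the $K$ updates in total, at most $\rho K$ may be interventions. (Inserting a present edge or deleting an absent one has no effect.) Thus $\rho=0$ is the oblivious case, and $\rho=1$ includes the adaptive case. Other models between the two extremes appear in~\cite{SSS23,MP25}.

Known algorithms tolerate few interventions. One can run a polylogarithmic algorithm on blocks of $m$ updates and rebuild it with fresh random bits whenever it exceeds twice its expected time. This takes $\Ot(K+\lambda m)$ time with probability $1-2^{-\lambda}$, and a union bound then gives update time $\Ot(1+\rho m)$. Each intervention is charged a full rebuild. In dense graphs this is no better than the deterministic $O(n)$ bound once $\rho\ge 1/n$.

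\begin{question}\label{q1}
Can an MIS be maintained in time polynomially smaller than $n$ against a $\rho$-adaptive adversary, for \emph{every} polynomially small $\rho$?
\end{question}

\subsection{Our contribution}

We answer Question~\ref{q1} affirmatively by proving the following tail bound.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $1\le\beta\le\max\{m^{1/3},m/n\}$. There is a combinatorial randomized algorithm that, starting from an empty graph and after $\Ot(n)$ preprocessing, explicitly maintains an MIS and is always correct. For every fixed sequence of $K$ edge updates and every $\lambda\ge1$, its total update time is
\[
\Ot\left(\beta K+\lambda\cdot\frac{m}{\beta}\right)
\]
with probability at least $1-2^{-\lambda}$. The algorithm does not depend on $K$ or $\lambda$.
\end{theorem}
\end{mdframed}

\begin{corollary}\label{cor:main}
Given $\rho\in[0,1]$, an MIS can be maintained over $K\ge m$ updates of a $\rho$-adaptive adversary, with high probability, in amortized update time
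\[
\Ot\left(1+\sqrt{\rho m}+\rho\cdot\min\{n,m^{2/3}\}\right)\ \le\ \Ot(1+n\sqrt\rho).
\]
\end{corollary}

With $\beta=m^{1/3}$, a base update costs $\Ot(m^{1/3})$, as in~\cite{AOSS19}, and an intervention costs $\Ot(m^{2/3})$, as in the deterministic algorithm of~\cite{GK21}. The bound $\Ot(\min\{m^{1/3},\sqrt n\})$ holds up to $\rho=\min\{m^{-1/3},n/m\}$. Rebuilding sustains it only up to $\rho=\min\{m^{-2/3},\sqrt n/m\}$. The table gives some update times, ignoring logarithmic factors.

\begin{center}
\begin{tabular}{llll}
\hline
Graphs & Adaptivity $\rho$ & Earlier techniques & This paper\\
\hline
any $m$ & $m^{-1/3}$ & $\min\{n,m^{5/8}\}$ & $m^{1/3}$\\
$m=\Theta(n^2)$ & $1/n$ & $n$ & $\sqrt n$\\
$m=\Theta(n^2)$ & $n^{-\eps}$, $0<\eps\le1$ & $n$ & $n^{1-\eps/2}$\\
\hline
\end{tabular}
\end{center}

The bound of Theorem~\ref{thm:main} also holds against an adversary that chooses \emph{all} updates adaptively but learns only the answers to $\lambda$ yes/no questions about the execution. Once its own randomness is fixed, such an adversary can produce at most $2^\lambda$ sequences, so we may apply the theorem with $2\lambda$ and take a union bound.

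\paragraph{What is tight and what is not.}
Add two new vertices, and let the base sequence toggle the edge between them. If we place $\lceil1/\rho\rceil$ such updates before each intervention, then update time $t$ against $\rho$-adaptive adversaries gives update time $O(t/\rho)$ against adaptive ones. By~\cite{BBFKS26}, combinatorial algorithms for dense graphs therefore need $t\ge\rho n^{1-o(1)}$ under the BMM hypothesis. For such algorithms, Corollary~\ref{cor:main} identifies when polynomially sublinear time is possible: exactly when $\rho$ is polynomially small.

We do not close the gap between $\rho n$ and $\sqrt\rho\,n$, and whether $\Ot(1+\rho n)$ is achievable remains open. Our gains are for intermediate $\rho$. We do not improve the logarithmic factors at $\rho=0$, nor the bound of~\cite{CFZ26} at $\rho=1$. Extending Theorem~\ref{thm:main} to $\beta=m^{3/8+\eps}$ for all $m$ would improve the latter.

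\paragraph{Techniques.}
As in~\cite{AOSS19}, we select an independent set from a random sample and pass the undominated vertices, which induce a graph of low degree, to a further level. This is the sample-and-prune method of~\cite{KMVV13,ACGMW15}. In earlier algorithms the selected set is greedy with respect to a fixed order, and one well-aimed update can replace the whole undominated graph.

We never remove a selected vertex to make room for another, and we select a vertex only if it has few neighbors in the next level. One update may still release many vertices into the next level. However, vertices are taken out of that level only a few at a time, which bounds the total movement. The price is that the adversary can wear out the sample, so the degree bound can fail. We then resample the offending neighborhood. The number of resamplings and the number of successful attacks turn out to bound each other. We prove this by a union bound over execution logs, in the spirit of Moser and Tardos~\cite{MT10}.

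The proof has three stages. Section~\ref{sec:level} analyzes one level, which already gives $\Ot(\sqrt n)$ for $\rho=1/n$. Section~\ref{sec:nested} nests levels to handle graphs of bounded degree. Section~\ref{sec:main} removes the degree bound.

\section{Preliminaries}

\paragraph{Notation.}
All graphs have their vertices in a fixed set $V$ of size $n\ge4$, and $H[S]$ is the subgraph of $H$ induced by $S$. An \emph{edge update} inserts or deletes one edge. A \emph{vertex update} inserts or deletes a vertex together with its incident edges. We set
\[
\Lambda:=8\ln n .
\]
Graphs are stored as adjacency lists together with a lazily initialized adjacency matrix, so an edge can be found, inserted, or deleted in $O(1)$ time.

\subsection{A Deterministic Algorithm for Small Degrees}

\begin{lemma}[\cite{AOSS18,GK21}]\label{lem:det}
Starting from an edgeless graph, an MIS of a graph whose degrees never exceed $D\ge1$ can be maintained deterministically in $O(D)$ amortized time per edge or vertex update.
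\end{lemma}
\begin{proof}
Each vertex counts its neighbors in the MIS and joins when the count is zero. If an inserted edge has both endpoints in the MIS, one of them leaves. Joining or leaving takes $O(D)$ time. Each update removes at most one vertex from the MIS, and each later entry of a vertex can be charged to its insertion or to its previous removal.
\end{proof}

\subsection{Probabilistic Tools}

If $X$ is a sum of independent $[0,1]$-valued random variables and $\mu=\mathbb{E}[X]$, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr(X\le\mu/2)\le e^{-\mu/8},\qquad \Pr(X\ge a)\le2^{-a}\quad\text{for }a\ge6\mu .
\end{equation}
We also use the principle of deferred decisions.

\begin{fact}\label{fact:deferred}
Consider a table of independent coins, each heads with probability $p$. Suppose a process reads each coin at most once and chooses the next coin using only the outcomes read so far. For any fixed set $S$ of coins, the outcomes read from $S$, in order, form an initial segment of a sequence of independent coins, each heads with probability $p$.
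\end{fact}

\section{Warmup: A Single Level}\label{sec:level}

We begin with the following special case.

\begin{theorem}\label{thm:warmup}
Starting from an empty graph, an MIS can be maintained so that, for every $\lambda\ge1$, any fixed sequence of $K\le n^6$ edge updates takes $\Ot(K\sqrt n+\lambda n^{3/2})$ time with probability at least $1-2^{-\lambda}$.
\end{theorem}

The algorithm uses one \emph{level}, which we describe in the generality needed later. A level has an integer parameter $d\ge16\Lambda$ and a sampling probability
\[
p:=16\Lambda/d .
\]
Its input is a fixed sequence of at most $n^6$ edge and vertex updates to an initially edgeless graph $H$. Each vertex is either \emph{ordinary} or a \emph{hub}. The initial vertices are ordinary, and each vertex insertion specifies the type of the new vertex. At most $g$ hubs are present at any time. We will have $g=0$ until Section~\ref{sec:main}.

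\subsection*{The Preprocessing Step}

The level divides the vertices of $H$ into four classes:
\begin{itemize}[noitemsep]
\item the \emph{selected} vertices, which form an independent set $I$;
\item the \emph{covered} vertices, which are those with a neighbor in $I$;
\item the \emph{active} vertices, which form the set $A$ that is passed on;
\item the \emph{free} vertices, which are waiting to be processed.
\end{itemize}
Every ordinary vertex holds a coin that is heads with probability $p$, independently of all other coins. A coin is \emph{unused} until the algorithm looks at it, and \emph{used} afterwards. Hubs hold no coins.

In the preprocessing step, each initial vertex receives a coin and uses it. The vertex joins $I$ on heads and $A$ on tails.

\subsection*{The Update Algorithm}

Whenever $I$ or $H$ changes, a vertex outside $I$ that gains a neighbor in $I$ becomes covered, and a covered vertex that loses its last neighbor in $I$ becomes free. To \emph{renew} an ordinary vertex, we discard its coin, give it a new unused coin, and make it free if it is in $I\cup A$. An update is handled as follows.

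\begin{itemize}
\item \textbf{Case 1.} \emph{Edge update.} If an edge is inserted between two vertices of $I$, we have a \emph{collision}. Both endpoints leave $I$ and become free, and they keep their used coins. In any case we apply the update. We then renew each ordinary endpoint for which the number of incident edge updates so far is a multiple of $d$. These renewals are called \emph{periodic}.
\item \textbf{Case 2.} \emph{Vertex insertion.} The vertex is covered if it has a neighbor in $I$, and free otherwise. If it is ordinary, it receives a new unused coin.
\item \textbf{Case 3.} \emph{Vertex deletion.} The vertex leaves its class, and its coin, if any, is discarded.
\end{itemize}

Call a free or active vertex \emph{crowded} if it has at least $d$ ordinary active neighbors. After every update we run the following procedure. Ties are broken using only the input and the coins used so far.

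\begin{mdframed}
\repair: while some vertex is free or crowded,
\begin{enumerate}[noitemsep]
\item Let $z$ be a crowded active vertex if there is one, and a free vertex otherwise.
\item If $z$ is crowded, raise an \emph{alarm} at $z$: renew \emph{all} ordinary neighbors of $z$.
\item If $z$ is not crowded and holds an unused coin, use it. Put $z$ in $I$ on heads and in $A$ on tails.
\item If $z$ is not crowded and holds no unused coin, put $z$ in $A$.
\end{enumerate}
Exactly one of Steps 2--4 is executed in each iteration.
\end{mdframed}

\begin{invariant}\label{inv}
At all times:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $I$ is independent, and no free or active vertex has a neighbor in $I$.
\item Every vertex of $I$ holds a used coin that shows heads. Every ordinary active vertex holds a used coin.
\item Every active vertex has at most $d$ ordinary active neighbors.
\end{enumerate}
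\end{invariant}
\begin{proof}
Parts (i) and (ii) are immediate from the rules. For (iii), a count can grow only when an edge is inserted or a vertex joins $A$, and then it grows by at most one. Just before either event, no active vertex is crowded. A vertex that joins $A$ is not crowded either.
\end{proof}

When \repair{} ends, every vertex is selected, covered, or active. Hence the union of $I$ with any MIS of $H[A]$ is an MIS of $H$. The graph $H[A]$ has maximum degree at most $d+g$.

\paragraph{Passing on the changes.}
After each update, the level reports the net change of $H[A]$ as follows. It first deletes the vertices that have left $A$. It then repeats the edge update, if there was one and both endpoints lie in both the old and the new $A$. Finally, it inserts the vertices that have entered $A$. This amounts to at most $n$ vertex updates and one edge update. Every intermediate graph is a subgraph of the old or the new $H[A]$, so it obeys the same degree bound.

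\subsection*{Bounding the Number of Changes}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:level}
Suppose the input has $K$ edge updates and $U$ vertex updates. Let $\lambda\ge1$ and
\[
s:=pU+p^2K+\lambda+\Lambda .
\]
With probability at least $1-2^{-\lambda}$, the execution after preprocessing satisfies the following.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There are $O(s)$ alarms, and vertices enter or leave $I$ only $O(s)$ times.
\item Ordinary vertices enter or leave $A$ only $O(ds)$ times.
\item Hubs enter or leave $A$ only $O((d+g)s)$ times.
\end{enumerate}
\end{lemma}

Each iteration of \repair{} raises an alarm or puts a vertex in $I$ or $A$. So the lemma also shows that \repair{} terminates with probability one.

\begin{proof}
Set
\[
h:=\lceil 8p^2K+4\lambda+4\Lambda\rceil=O(s).
\]
We view the coins as a table drawn in advance, in which entry $(v,i)$ is the $i$-th coin given to $v$.

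The \emph{log} at a given moment is the ordered list of the alarms raised so far. An alarm at $z$ during the $t$-th update is recorded as $(t,z)$. There are at most $n^7$ possible records, so for every $j\ge0$,
\begin{equation}\label{eq:logs}
\text{there are at most $e^{\Lambda j}$ possible logs of length at most $j$.}
\end{equation}

An alarm renews all ordinary neighbors of its vertex, whatever their state. All other occasions on which coins are given out or discarded are dictated by the input. Therefore \emph{the input and the log determine which table entry each vertex has held at each point so far}. For any possible log $\ell$, we define these entries for the entire input by supposing that exactly the alarms of $\ell$ occur. Let $S(\ell)$ be the set of entries discarded by those alarms. These definitions do not involve the outcomes of the coins.

Let $R$ denote the number of \emph{used} coins discarded by alarms so far. By Invariant~\ref{inv}(ii), each alarm discards at least $d$ used coins. So the log always has length at most $\lfloor R/d\rfloor$.

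We first show that many alarms require many collisions.

\begin{claim}\label{clm:alarms}
Except with probability $2e^{-h/4}$, we have $\lfloor R/d\rfloor\le h/(4\Lambda)$ at every moment at which at most $h$ collisions have occurred.
\end{claim}
\begin{proof}
Fix an integer $j>h/(4\Lambda)$ and a log $\ell$ of length at most $j$. Call $(j,\ell)$ \emph{bad} if the execution uses at least $jd$ coins of $S(\ell)$ and fewer than $8\Lambda j$ of the first $jd$ of them are heads. This event does not require $\ell$ to be the actual log. Since $pjd=16\Lambda j$, Fact~\ref{fact:deferred} and~\eqref{eq:chernoff} bound its probability by $e^{-2\Lambda j}$. By~\eqref{eq:logs}, the probability that some pair is bad is at most
\[
\sum_{j>h/(4\Lambda)}e^{-\Lambda j}\le2e^{-h/4}.
\]

Suppose that no pair is bad and that at some moment $j:=\lfloor R/d\rfloor>h/(4\Lambda)$. The current log $\ell$ has length at most $j$. The set $S(\ell)$ contains $R\ge jd$ used coins, so at least $8\Lambda j>2h$ of them are heads.

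Each of these coins put its owner in $I$. When an alarm discarded the coin, the owner was no longer in $I$, by Invariant~\ref{inv}(i). A vertex can leave $I$ and keep its coin only through a collision. A collision involves two coins, so more than $h$ collisions have occurred.
\end{proof}

Conversely, a short log leaves too little freedom to produce many collisions.

\begin{claim}\label{clm:collisions}
The probability that the conclusion of Claim~\ref{clm:alarms} holds and at least $h$ collisions occur is at most $e^{-h/4}$.
\end{claim}
\begin{proof}
Consider the moment of the $h$-th collision. The log then has length at most $h/(4\Lambda)$. A coin puts its owner in $I$ at most once, so the first $h$ collisions involve $2h$ distinct coins, all of them heads.

These $2h$ table entries are determined by the log and by the $h$ edge updates at which the collisions occurred. A union bound over both choices gives probability at most
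\[
e^{h/4}\binom Kh p^{2h}\le e^{h/4}\left(\frac{ep^2K}{h}\right)^h\le e^{h/4}\left(\frac e8\right)^h\le e^{-h/4}.\qedhere
\]
\end{proof}

Let $\EE$ be the event that the conclusion of Claim~\ref{clm:alarms} holds and there are fewer than $h$ collisions. On $\EE$, the log never has length more than $h/(4\Lambda)$. Since $h\ge4\Lambda$, we also have throughout
\begin{equation}\label{eq:R}
R\le d\left(\frac h{4\Lambda}+1\right)\le\frac{dh}{2\Lambda}=\frac{8h}{p}.
\end{equation}

\begin{claim}\label{clm:edges}
The probability that $\EE$ holds and at least $dh$ edge insertions have an endpoint in $I$ when they arrive is at most $e^{-h/4}$.
\end{claim}
\begin{proof}
Fix a log of length at most $h/(4\Lambda)$. For a table entry $c$, let $w_c$ be the number of edge updates that, according to this log, arrive at its owner while the owner holds $c$. The periodic renewals ensure that $w_c\le d$, and clearly $\sum_cw_c\le2K$.

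Let $X$ be the sum of $w_c/d$ over the entries $c$ that are heads. Its mean is at most $2pK/d=p^2K/(8\Lambda)\le h/6$. By~\eqref{eq:chernoff}, $\Pr(X\ge h)\le2^{-h}$. The event in the claim implies $X\ge h$ for the actual log. By~\eqref{eq:logs}, it has probability at most $e^{h/4}2^{-h}\le e^{-h/4}$.
\end{proof}

Call the vertex updates and the periodic renewals \emph{scheduled events}. They depend only on the input, and there are at most $B:=U+2K/d$ of them. Since $pd\ge1$,
\begin{equation}\label{eq:B}
pB=O(s)\qquad\text{and}\qquad B=O(ds).
\end{equation}

\begin{claim}\label{clm:heads}
Outside an event of probability at most $e^{-h/4}$, if $\EE$ holds then vertices enter or leave $I$ only $O(s)$ times after preprocessing.
\end{claim}
\begin{proof}
Call a coin \emph{exempt} if it is the initial coin of a vertex that has no scheduled event. The set of exempt coins is fixed by the input. We count the used coins that are not exempt.

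At most $B$ of them are initial coins. Map each of the others to the previous used coin of the same vertex, which was discarded by a scheduled event or by an alarm. If there is no previous used coin, map it to the first insertion of the vertex. This map is injective, so there are at most $B+R$ such coins. By~\eqref{eq:R}, on $\EE$ at most $u:=\lceil2B+8h/p\rceil$ non-exempt coins are used in total.

By Fact~\ref{fact:deferred} and~\eqref{eq:chernoff}, the first $u$ of them contain at most $6pu=O(s)$ heads, except with probability $2^{-6pu}\le e^{-h/4}$. Every entry to $I$ after preprocessing uses one of these heads. A vertex that leaves $I$ holds either one of these heads or an exempt coin. In the latter case it leaves through a collision, because alarms never renew vertices of $I$. This happens at most $2h$ times.
\end{proof}

The four claims have total failure probability at most $5e^{-h/4}\le5e^{-\Lambda}e^{-\lambda}\le2^{-\lambda}$. Assume that none fails. Then $\EE$ holds, and (a) follows.

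A vertex leaves $A$ for one of four reasons.
\begin{itemize}[noitemsep]
\item A scheduled event. This happens at most $B=O(ds)$ times, by~\eqref{eq:B}.
\item An alarm. This happens at most $R=O(ds)$ times, by~\eqref{eq:R}.
\item The insertion of an edge to $I$. This happens fewer than $dh$ times, by Claim~\ref{clm:edges}.
\item The selection of a neighbor. There are $O(s)$ selections. A vertex is not crowded when it is selected, so each selection removes fewer than $d$ ordinary vertices and at most $g$ hubs from $A$.
\end{itemize}
This proves (b) and (c) for departures. Each arrival in $A$ follows a departure of the same vertex, apart from the first arrival of a vertex that was not initially active. Such a vertex has been inserted or has left $I$, so there are only $U+O(s)=O(ds)$ of these first arrivals.
\end{proof}

\begin{lemma}\label{lem:time}
Suppose there are no hubs and the degrees in $H$ never exceed $D$. On the event of Lemma~\ref{lem:level}, the level takes $O(K+Dds)$ time. It passes on at most $K$ edge updates and $O(ds)$ vertex updates.
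\end{lemma}
\begin{proof}
Each vertex counts its neighbors in $I$ and in $A$. We also keep lists of the free vertices and of the crowded active vertices. An edge update takes $O(1)$ time by itself. A vertex update, an alarm, a change to $I$ or $A$, and a vertex update passed on each take $O(D)$ time. Finally, $U\le ds$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:warmup}}

Run a level with $d=\lceil16\Lambda\sqrt n\rceil$ on the input graph, and run the algorithm of Lemma~\ref{lem:det} on $H[A]$. Here $U=0$ and $p\le1/\sqrt n$, so $s\le K/n+\lambda+\Lambda$. By Lemma~\ref{lem:time}, the level takes $O(K+nds)$ time, and the deterministic algorithm takes $O(dK+d^2s)$ time. Both are $\Ot(K\sqrt n+\lambda n^{3/2})$. \qed

\section{An Improved Algorithm for Bounded Degrees}\label{sec:nested}

We now replace the deterministic algorithm by one that handles edge updates in polylogarithmic amortized time. The coefficient of $\lambda$ in its running time depends on the degree and not on the number of edges.

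\begin{theorem}\label{thm:nested}
Consider a fixed sequence of $K$ edge updates and $U$ vertex updates, with $K+U\le n^4$, to an initially edgeless graph whose degrees never exceed a given $D\le n$. After $\Ot(n)$ preprocessing, an MIS can be maintained so that, for every $\lambda\ge1$, the total time is
\[
\Ot(K+DU+\lambda D^2)
\]
with probability at least $1-2^{-\lambda}$.
\end{theorem}

\subsection*{Level Graphs}

A level may multiply the number of vertex updates by $O(\Lambda)$, since $ds$ contains the term $16\Lambda U$. We compensate by reducing the degree by a larger factor.

Let $c_0\ge1$ be a constant such that the level in Lemma~\ref{lem:time} passes on at most $c_0ds$ vertex updates, and let $c:=64c_0$. Put $D_0:=D$. As long as $D_i\ge16c\Lambda^2$, put
\[
D_{i+1}:=\left\lceil\frac{D_i}{c\Lambda}\right\rceil .
\]
The sequence ends with some $D_r=O(\Lambda^2)$, where $r\le\log_2n$.

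Let $H_0$ be the input graph. For $0\le i<r$, level $i$ runs on $H_i$ with parameter $d=D_{i+1}\ge16\Lambda$, no hubs, and its own coins. It maintains sets $I_i$ and $A_i$, and we put $H_{i+1}:=H_i[A_i]$. By Invariant~\ref{inv}, the degrees in $H_i$ are at most $D_i$.

\subsection*{The Update Algorithm}

We maintain an MIS $M^*$ of $H_r$ by Lemma~\ref{lem:det}. Then $I_0\cup\dots\cup I_{r-1}\cup M^*$ is an MIS of $H_0$. We store it explicitly, at a cost of $O(1)$ per change to one of its parts.

After each update to $H_0$, the levels run in order. A level processes all the updates it has received and only then passes on its net change. Every $H_i$ is an induced subgraph of $H_0$, so this net change again consists of at most $n$ vertex updates and possibly the original edge update. Each level thus receives at most $K$ edge updates, and at most $(n+1)n^4\le n^6$ updates in total.

\subsection*{Proof of Theorem~\ref{thm:nested}}

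The input of level $i$ is fixed once we condition on the coins of the earlier levels. We may therefore apply Lemma~\ref{lem:level} to every level, with $\lambda':=\lambda+\log_2n$ in place of $\lambda$. With probability at least $1-2^{-\lambda}$, its conclusion holds at all levels. Assume that it does.

Let $U_i$ be the number of vertex updates to $H_i$, and let $s_i$ be the value of $s$ at level $i$. Put $W:=256\Lambda^2K+D^2(\lambda'+\Lambda)$. At level $i$ we have $pD_{i+1}=16\Lambda$ and $D_{i+1}\le2D_i/(c\Lambda)$. Hence
\begin{equation}\label{eq:rec}
D_{i+1}^2s_i\le16\Lambda D_{i+1}U_i+W\le\frac{D_iU_i}{2c_0}+W .
\end{equation}
Since $U_{i+1}\le c_0D_{i+1}s_i$, we get $D_{i+1}U_{i+1}\le D_iU_i/2+c_0W$. By induction, $D_iU_i\le DU+2c_0W$ for all $i$.

By Lemma~\ref{lem:time}, level $i$ takes $O(K+D_iD_{i+1}s_i)$ time. As $D_i\le c\Lambda D_{i+1}$, inequality~\eqref{eq:rec} bounds this by $O(\Lambda(DU+W))$. The deterministic algorithm takes $O(D_rK+D_rU_r)=O(DU+W)$ time. The total is $O(\Lambda^2(DU+W))$, as claimed. \qed

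\section{Main Algorithm: General Graphs}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Its hypothesis implies $\beta\le\sqrt m$. Set
\[
\Gamma:=m/\beta\ge\sqrt m .
\]
We first handle short sequences.

\begin{lemma}\label{lem:phase}
Theorem~\ref{thm:main} holds for sequences of $K\le2m$ updates.
\end{lemma}

\subsection*{The Preprocessing Step}

We run one level on the input graph with
\[
d:=\left\lceil\frac{16\Lambda\sqrt m}{\beta}\right\rceil,\qquad\text{so that}\qquad p\le\frac{\beta}{\sqrt m}.
\]
A vertex of very high degree is too expensive to select, so we make it a hub. Right after the degree of a vertex first exceeds $\Gamma$, we delete it from the level and reinsert it as a hub. These vertex updates depend only on the input. Ordinary vertices now have degree at most $\Gamma+1$.

At most $2K/\Gamma\le4\beta$ vertices become hubs, so the level receives $U\le4K/\Gamma$ vertex updates. If $\beta\le m/n$, then $\Gamma\ge n$ and we take $g:=0$. Otherwise $\beta\le m^{1/3}$ and we take $g:=\lfloor4\beta\rfloor$. In both cases $g^2=O(\Gamma)$, and hence
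\begin{equation}\label{eq:params}
d\sqrt m=\Ot(\Gamma)\qquad\text{and}\qquad(d+g)^2=\Ot(\Gamma).
\end{equation}
The balance between $g^2$ and $\Gamma$ is the same one that produces the exponent $2/3$ in~\cite{GK21}.

On $H[A]$ we run the algorithm of Theorem~\ref{thm:nested}, with $D=\min\{d+g,n\}$ and independent coins.

\subsection*{The Update Algorithm}

The level behaves exactly as in Section~\ref{sec:level}. Only its implementation changes.

\paragraph{The data structure.}
We use a split by degree similar to that of~\cite[Section~4]{AOSS19}. A vertex is \emph{heavy} from the first time its degree exceeds $\sqrt m$. There are at most $4\sqrt m$ heavy vertices, and all hubs are heavy. Besides the lists of free vertices and of crowded active vertices, we store the following.
\begin{itemize}[noitemsep]
\item For every vertex, its number of neighbors in $I$.
\item For every heavy vertex, the list of its ordinary active neighbors, with its length.
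\item For every active vertex, its number of ordinary active neighbors.
\end{itemize}
The list of a vertex is built when it becomes heavy, which takes $O(K)$ time over all vertices. A vertex finds its ordinary active neighbors from its list if it is heavy, and by scanning its at most $\sqrt m$ edges otherwise. It finds its active hub neighbors by testing all hubs. An ordinary vertex that enters or leaves $A$ tests all heavy vertices in order to update their lists. A hub that enters or leaves $A$ changes none of the three items.

\paragraph{Alarms at hubs.}
We cannot afford to visit all neighbors of a hub. An alarm at a hub $z$ renews the ordinary active neighbors at once, using the list of $z$. Its other ordinary neighbors are free or covered. For them, renewal only makes the coin unused, and we record this lazily.

To this end, we store the time of the last alarm at each hub, the insertion time of each edge, and the time at which each ordinary vertex last used a coin. An edge between an ordinary vertex $v$ and a hub $z$ is \emph{pending} if the last alarm at $z$ is later than both the insertion of the edge and the last use of a coin by $v$. When a pending edge is deleted, we mark the coin of $v$ as unused. When \repair{} picks $v$, we test all hubs for a pending edge and, if there is one, do the same. A coin needs to be tossed only when it is used, so this simulates the level exactly.

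\begin{lemma}\label{lem:top}
On the event of Lemma~\ref{lem:level}, the level takes $\Ot(K+\Gamma s)$ time.
\end{lemma}
\begin{proof}
An edge update takes $O(1)$ time by itself. A vertex update takes $O(\Gamma)$ time, for a total of $O(\Gamma U)=O(K)$. Testing the vertex picked by \repair{} takes $O(\sqrt m+g)$ time if it is ordinary and $O(1)$ time if it is a hub. We charge this test to the alarm or change that follows it. The remaining costs are as follows.
\begin{itemize}
\item A change to $I$ takes $O(\Gamma)$ time, since only ordinary vertices are selected. An alarm also takes $O(\Gamma)$ time. Here we do not count the resulting changes to $A$. There are $O(s)$ such events.
\item An ordinary vertex enters or leaves $A$ in $O(\sqrt m+d+g)$ time. This includes listing its at most $d+g$ active neighbors, updating their counters, and passing on the change. There are $O(ds)$ such events.
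\item A hub enters or leaves $A$ in $O(d+g)$ time, including passing on the change. There are $O((d+g)s)$ such events.
\end{itemize}
By~\eqref{eq:params}, each of the three totals is $\Ot(\Gamma s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
The output is the union of $I$ and the MIS of $H[A]$, so it is an MIS of the input graph. Since $U\le4\beta K/m$ and $p^2\le\beta^2/m\le1$,
\[
\Gamma s=O\big(\beta K+(\lambda+\Lambda)\Gamma\big).
\]
On the event of Lemma~\ref{lem:level}, the level takes $\Ot(K+\Gamma s)$ time by Lemma~\ref{lem:top}. It passes on at most $K$ edge updates and $O((d+g)s)$ vertex updates.

The sequence passed on is fixed once we condition on the coins of the level. Its length is at most $(2m+2n)(n+1)\le n^4$. By Theorem~\ref{thm:nested} and~\eqref{eq:params}, it is processed in time
\[
\Ot\big(K+(d+g)^2(s+\lambda)\big)=\Ot(K+\Gamma s).
\]
Applying Lemma~\ref{lem:level} and Theorem~\ref{thm:nested} with $\lambda+1$ gives total failure probability at most $2^{-\lambda}$.
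\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Divide the updates into $q=\lceil K/m\rceil$ \emph{phases} of $m$ updates each, the last possibly shorter. At the start of every phase after the first, we initialize the algorithm of Lemma~\ref{lem:phase} with fresh coins and insert the current edges one by one. Initialization takes $\Ot(n)$ time, which we charge to the $m\ge n$ updates of the previous phase. Phase $i$ thus processes a fixed sequence of $K_i\le2m$ updates, and $\sum_iK_i\le2K$.

Let $X_i$ be the time that phase $i$ spends on this sequence. The $X_i$ are independent. By Lemma~\ref{lem:phase}, there are $a_i=\Ot(\beta K_i)$ and $b=\Ot(\Gamma)$ such that $\Pr(X_i>a_i+by)\le2^{-y}$ for all $y\ge1$. Put
\[
Y_i:=\max\{0,\ (X_i-a_i)/b-1\}.
\]
Then $\Pr(Y_i>y)\le2^{-y}$ for all $y\ge0$, which gives $\mathbb{E}[2^{Y_i/2}]\le2$. By Markov's inequality,
\[
\Pr\Big(\sum_iY_i>2q+2\lambda\Big)\le2^q\cdot2^{-q-\lambda}=2^{-\lambda}.
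\]
Outside this event, $\sum_iX_i\le\sum_ia_i+b(3q+2\lambda)$. Since $\Gamma q\le K+\Gamma$, this is $\Ot(\beta K+\lambda m/\beta)$. \qed

\subsection*{Proof of Corollary~\ref{cor:main}}

We take a union bound over all sequences that the adversary could produce, a standard step in the study of adaptivity (see, e.g.,~\cite{BJWY20}). We may assume $\rho\ge1/m$, since raising $\rho$ to $1/m$ changes the claimed bound by at most a constant factor. Then $\rho K\ge1$.

A sequence of $K$ updates is determined by the positions and the contents of its interventions. The number of possible sequences is therefore at most
\[
\sum_{j\le\rho K}\binom Kj n^{2j}\le\left(\frac{en^2}{\rho}\right)^{\rho K}=2^{O(\rho K\log n)}.
\]
Apply Theorem~\ref{thm:main} to each of them that respects the bound $m$, with $\lambda=C\rho K\log n$ for a large constant $C$. With high probability, the random bits of the algorithm are good for all these sequences at once. Whichever sequence the adversary then produces, the amortized update time is $\Ot(\beta+\rho m/\beta)$. Choosing
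\[
\beta:=\min\big\{\sqrt{\rho m},\ \max\{m^{1/3},m/n\}\big\}
\]
gives the stated bound. \qed

\end{document}
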